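\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\ord}{ord}

\title{On partially associative $3$-nets\\ embedded in a projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, a dual $3$-net of order $n>8$ which realizes a group is known to lie on a cubic curve or to be of tetrahedron type. We prove that, for large $n$, any positive proportion of the associative law is enough. If a quasigroup realized by the net has $\delta n^3$ associative triples and $n\ge n_0(\delta)$, then the net belongs to one of these two families, and the quasigroup is isotopic to a group. We also prove that a large net with $\delta n^3$ subnets of order $2$ is of tetrahedron type. Both results depend on a third one: the projected lattice grids, which give many nets in positive characteristic, cannot account for a positive proportion of two components of a large net in characteristic zero.
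\end{abstract}

\section{The problem and the results}

A \emph{dual $3$-net of order $n$} in $PG(2,{\bf F})$ consists of three disjoint sets $A,B,C$ of $n$ points each, its \emph{components}, such that a line joining points of two different components contains exactly one point of each component. We simply call it a \emph{net}. The $n^2$ collinear triples $(a,b,c)\in A\times B\times C$ are its \emph{cells}; they form a latin square. Label each component by the elements of one set $Q$, in any way, and put $uv=w$ when the points labeled $u,v,w$ form a cell. Then $Q$ is a quasigroup, and the net is said to \emph{realize} it.

Two infinite families are known in characteristic zero. A net is \emph{algebraic} if it lies on a possibly reducible cubic curve. Such a net realizes a cyclic group or a product of two cyclic groups \cite{Yu,KNP}. A net is of \emph{tetrahedron type} if its components lie on the three pairs of opposite sides of a complete quadrangle. Such a net realizes a dihedral group \cite{PY,KNP}. We call the nets of these two families \emph{standard}. Curves are always taken over the algebraic closure of ${\bf F}$. Non-standard nets of small order were found by Stipins \cite{St} and Urz\'ua \cite{Ur}.

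The central problem is whether all large nets are standard. A conjecture of this kind was suggested by Blokhuis, Korchm\'aros and Mazzocca \cite{BKM}. They proved that a net is algebraic if one component is on a line, or if two components are on a conic. The closest earlier result to ours is due to Korchm\'aros, Nagy and Pace \cite{KNP,NP}: in characteristic zero a net realizing a group is standard, unless the group is the quaternion group of order $8$. Diassociative loops were treated in \cite{KN}. These proofs work with the subnets provided by subgroups, and they need identities which hold throughout the latin square. For collinear triples in general point sets, see \cite{ES,RSZ} and the recent preprint \cite{CT}; the latter is not used here.

Our main result requires associativity only for an arbitrarily small proportion of the triples.

\begin{theorem}\label{main}
For every $\delta>0$ there is an $n_0$ with the following property. Let a net of order $n\geq n_0$ over a field of characteristic zero realize a quasigroup in which $(uv)w=u(vw)$ holds for at least $\delta n^3$ triples. Then the net is standard.
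\end{theorem}

In particular, a large realizable loop is either a group or has only $o(n^3)$ associative triples. This cannot be reduced to \cite{KNP} by combinatorics alone, since a partially associative operation may be far from every group operation \cite{GL,Gr}. The following is a special case.

\begin{corollary}\label{group}
Let the components of a net of order $n\ge n_0(\delta)$ in characteristic zero be labeled injectively by elements of an arbitrary group. If $ab=c$ holds for the labels of at least $\delta n^2$ cells, then the net is standard.
\end{corollary}

The same method characterizes the second family.

\begin{theorem}\label{inter}
For every $\delta>0$, a net of order $n\geq n_0(\delta)$ in characteristic zero with at least $\delta n^3$ subnets of order $2$ is of tetrahedron type.
\end{theorem}

Both theorems fail in positive characteristic. Indeed, in \cite[Section 4]{BKM} three parallel planes of an affine space over a finite field are projected to a net which realizes an elementary abelian group and lies on no cubic. In characteristic zero the same construction, applied to boxes in a lattice, still gives three sets of $n$ points with a positive proportion of the required cells and of the associative law. We have to show that no such configuration can be completed to a net.

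A \emph{progression} of rank $r$ and volume $\prod(2N_i+1)$ is a set
$$P=\{u_1d_1+\dots+u_rd_r:\ u_i\in\ZZ,\ |u_i|\le N_i\},\qquad d_i\in{\bf F}^3 .$$
For $S\subset{\bf F}^3$, let $[S]$ be the set of points represented by its non-zero vectors.

\begin{theorem}\label{grid}
For all $\delta>0$ and $r$ there are $\eta>0$ and $n_0$ with the following property. Let $\{A,B,C\}$ be a net of order $n\ge n_0$ in characteristic zero, let $P$ be a progression of rank $r$ and volume at most $n^{1+\eta}$, and let $x,y\in{\bf F}^3$. Then one of the sets $A\cap[x+P]$ and $B\cap[y+P]$ has fewer than $\delta n$ points.
\end{theorem}

We do not settle the whole classification problem. What remains are the nets with $o(n^3)$ subnets of order $2$ all of whose quasigroups have $o(n^3)$ associative triples.

\section{Conventions and known results}\label{known}

A net is defined over a finitely generated field, so we may take ${\bf F}=\CC$. Each theorem is proved by considering a sequence of counterexamples with $n\to\infty$. All objects depend on $n$, and we pass to subsequences without comment. \emph{Bounded} means bounded independently of $n$, and $X\gg Y$ means that $Y/X$ is bounded.

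A set of cells is \emph{dense} if it has $\gg n^2$ elements. An irreducible curve of bounded degree is \emph{heavy} for a component if it contains $\gg n$ of its points. A heavy line meets only one component. A subset of a component is \emph{spread} if every curve of bounded degree contains only $o(n)$ of its points. By induction on $k$, a product of $k$ spread sets has $o(n^k)$ points on any hypersurface of bounded degree.

Given a dense set of cells, we may repeatedly delete the cells through a point lying on few of them. This leaves a dense subset in which every point that is used lies on $\gg n$ cells. We can then restrict to the cells through any $\gg n$ used points. Hence:
\begin{itemize}
\item[$(*)$] every dense set of cells has a dense subset for which, in each component, the set of used points is either spread or contained in a heavy curve.
\end{itemize}

Besides classical facts on plane curves, we use the following results. A \emph{square} is a set $X\times Y\subset\CC^2$ with $|X|,|Y|\le n$, and a curve is \emph{rich} if it contains $\gg n$ of its points.

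\begin{itemize}
\item[(K1)] Between $m$ points and $l$ lines of $\CC^2$ there are $O((ml)^{2/3}+m+l)$ incidences \cite{To,Za}. By generic projection the same holds in $\CC^3$.
\item[(K2)] A square has $O(n)$ rich graphs of projectivities \cite{ST}. It has $O(n^{1+\varepsilon})$ rich irreducible curves of bounded degree, for every $\varepsilon>0$; this follows from the incidence bound of \cite{SSZ}.
\item[(K3)] If $\gg n$ lines $Y=mX+q$ with $m\neq0$ are rich in a square, then $\gg n$ of the points $(m,q)$ are collinear. This is Elekes' theorem \cite{El}. Over $\CC$ it follows from (K1) and the energy bound in \cite{PRRW}.
\item[(K4)] Take three irreducible curves of bounded degree, no line occurring twice, and at most $n$ points on each. If there are $\gg n^2$ collinear triples of distinct points, one from each set, then the union of the curves is a cubic \cite[Theorem 6.1]{RSZ}; see also \cite{ES}.
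\item[(K5)] Let $G$ be the group of non-singular points of a smooth or nodal cubic. Let $W\subset G^3$ be an irreducible surface of bounded degree which is not a coset of an algebraic subgroup. Then the points of $W$ in any one coset of the torsion subgroup lie on a possibly reducible curve whose degree is bounded, independently of $G$. This is the uniform Manin--Mumford theorem; see \cite{BZ} for tori and \cite{DP,GGK} for elliptic curves.
\item[(K6)] If $f+g+h=0$ for coprime non-zero binary forms of degree $d\ge1$, then $fgh$ has at least $d+2$ distinct roots (Mason--Stothers \cite{Ma}).
\end{itemize}

From additive combinatorics \cite{TV} we need the theorems of Balog--Szemer\'edi--Gowers and Freiman, and three elementary facts. These are Ruzsa's inequality $|X-Y||I|\le|X-I||Y-I|$; Ruzsa's lemma that $X$ is covered by $|X+Y|/|Y|$ translates of $Y-Y$; and the fact that $X-X$ is a subgroup if $|X-X|<\frac32|X|$.

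\section{Two components meet a lattice grid}\label{lattice}

In this section we prove Theorem \ref{grid}. We first show that the grids grow into an approximate subnet. Its projection from a suitable point is then too small for (K6).

Write $X\lesssim Y$ for $X\le n^{o(1)}Y$. In a sequence of counterexamples the volume of $P$ is $\lesssim n$. Omit the generators with $d_i=0$ or $N_i\lesssim1$. The old progression is covered by $\lesssim1$ translates of the new one, which we again call $P$. Now $N_i\ge n^{\gamma}$ for a constant $\gamma>0$, and the box $\cB=\{u\in\ZZ^r:|u_i|\le N_i\}$ satisfies
$$n\lesssim|P|\le|\cB|\lesssim n.$$
Let $kP$ be the progression with sides $kN_i$. A \emph{grid} is a set $[z+P]$, and a set is \emph{tame} if it is covered by $\lesssim1$ grids. By assumption $A$ and $B$ have tame subsets of size at least $\delta n$.

The use of the divisor bound after specialization to a number field, in the next two lemmas, is an idea of Chang \cite{Ch}. The \emph{content} of a vector of algebraic integers is the ideal generated by its coordinates.

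\begin{lemma}\label{content}
Let $K$ be a number field of bounded degree, and let $f:\ZZ^r\to\mathcal O_K^3$ be an affine map whose coefficients have all their conjugates bounded by $n^{O(1)}$. Let $U\subset\cB$ with $|U|\gtrsim n$, and assume that the vectors $f(u)$, $u\in U$, are pairwise linearly independent. Then $\gtrsim n$ of them have the same content.
\end{lemma}

Take $u\in2\cB$ and $0\ne w\in\cB$, and suppose that the row $\{u+jw:j\in\ZZ\}$ contains two points of $U$. Then
$$f(u+jw)\times\bigl(f(u+w)-f(u)\bigr)=f(u)\times f(u+w)\neq0 .$$
So all contents along the row divide a fixed non-zero integer of $K$ of norm $n^{O(1)}$. By the divisor bound they take at most $\tau$ values, where $\tau\lesssim1$ does not depend on the row.

Put $L=\lceil2\tau|2\cB|/|U|\rceil\lesssim1$. Choose $u\in 2\cB$ and $w\ne0$ with $|w_i|\le N_i/L$ at random; there are $\gtrsim n^2$ choices. The expected number of $j\in\{0,\dots,L-1\}$ with $u+jw\in U$ is at least $2\tau$. With probability at least $\tau/L$ this number exceeds $\tau$, and then two of these points have the same content. A pair of points arises from at most $L^2$ choices of $(u,w)$. Thus $\gtrsim n^2$ pairs in $U$ have equal contents. Since $|U|\lesssim n$, Lemma \ref{content} follows.

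\begin{lemma}\label{third}
Let $E$ be a set of $\gtrsim n^2$ cells with $a\in[x+P]$ and $b\in[y+P]$. Then $\gtrsim n^2$ of these cells have their points $c$ in a single grid.
\end{lemma}

Fix representatives $\ba\in x+P$ and $\bb\in y+P$, and their coordinates in $\cB$. Every cell has a \emph{ratio} $\lambda\neq0$ defined by $c=[\bb-\lambda\ba]$. We may assume that each used point $c$ lies on $\gtrsim n$ cells of $E$; there are $\gtrsim n$ such points. Choose two cells through $c$ and put $\bc=(\ba\times\bb)\times(\ba'\times\bb')$. With $\pi(z)=z\times\bc$, the ratio of any cell through $c$ is given by
\begin{equation}\label{ratio}
\pi(\bb)=\lambda\,\pi(\ba).
\end{equation}
For different cells through $c$, the vectors $\pi(\ba)$ are pairwise independent, and so are the vectors $\pi(\bb)$. The first three steps show that $\gtrsim n^2$ cells have the same ratio.

\medskip\noindent\emph{Step 1. Specialization.}
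Let $\theta$ be the list of the coordinates of $x,y,d_1,\dots,d_r$. The relations and independence statements just made, and the equality of the ratios of two cells, are expressed by the vanishing or non-vanishing of homogeneous polynomials in $\theta$. There are $n^{O(1)}$ of these polynomials. They have degree at most $10$ and integer coefficients of size $n^{O(1)}$.

Those which vanish at $\theta$ are spanned by boundedly many of them, and define a variety $V$. Let $V_0$ be a component of $V$ through $\theta$, of dimension $e$, and project it dominantly onto $e$ of the coordinates. Outside a hypersurface of degree $n^{O(1)}$, the fibres are finite and non-empty, and they avoid both the other components of $V$ and the zeros of the remaining polynomials. Take an integer point of size $n^{O(1)}$ outside this hypersurface, and a point $\theta^*$ in its fibre. This is an isolated solution of a bounded system of equations of bounded degree with integer coefficients of size $n^{O(1)}$. By B\'ezout's theorem and its arithmetic version \cite{KPS}, $\theta^*$ generates a field $K$ of bounded degree and has logarithmic height $O(\log n)$.

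After clearing a denominator, we may therefore assume in Steps 2 and 3 that $\theta$ consists of integers of $K$ with conjugates of size $n^{O(1)}$.

\medskip\noindent\emph{Step 2. A popular ratio for each $c$.}
Apply Lemma \ref{content} to the vectors $\pi(\ba)$, and then to the vectors $\pi(\bb)$ of the remaining cells. By (\ref{ratio}) we get $\gtrsim n$ cells through $c$ whose ratios generate the same fractional ideal. These ratios differ by units of height $O(\log n)$, and there are only $(\log n)^{O(1)}$ such units. So $\gtrsim n$ cells through $c$ have the same ratio $\lambda_c$.

\medskip\noindent\emph{Step 3. There are few possibilities for $\lambda_c$.}
Consider the coordinates in $\cB$ of the points $a$ of these cells. For each $i$, some line parallel to the $i$-th axis contains $\gtrsim N_i$ of them. Two of them are at a distance $j_i$ with $1\le j_i\lesssim1$, and two are at a distance $J_i\gtrsim N_i$. Subtracting the equations (\ref{ratio}) gives
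$$\lambda_cj_i\pi(d_i)\in\pi(2P),\qquad\lambda_cJ_i\pi(d_i)\in\pi(2P).$$
The vectors $\pi(d_i)$ are not all zero. At a finite place of $K$, choose $i$ with $\|\pi(d_i)\|$ maximal; the first relation gives $|\lambda_cj_i|\le1$. At an infinite place, choose $i$ with $N_i\|\pi(d_i)\|$ maximal; the second gives $|\lambda_c|\lesssim1$. So $j_1\cdots j_r\lambda_c$ is an algebraic integer of bounded degree with all conjugates $\lesssim1$. All estimates are uniform in $c$. Hence $\lambda_c$ takes $\lesssim1$ values, and one value $\lambda$ occurs for $\gtrsim n$ points $c$. We now return to the original $\theta$, for which these equalities between ratios also hold.

\medskip\noindent\emph{Step 4. The set $R=P-\lambda P$ is small.}
For each of these points $c$, the set $I=\pi(2P)\cap\lambda\pi(2P)$ has $\gtrsim n$ elements, by (\ref{ratio}). Ruzsa's inequality gives
$$|\pi(R)|\le|3P|^2/|I|\lesssim n .$$
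So $R$ is covered by $\lesssim n$ lines of $\CC^3$ with direction $\bc$. Altogether we have $\lesssim n^2$ lines with $\gtrsim n|R|$ incidences with $R$, and (K1) yields $|R|\lesssim n$. Apply Ruzsa's covering lemma, taking for $Y$ the progression with sides $\lfloor N_i/2\rfloor$. It shows that $R$ is covered by $\lesssim1$ translates of $P$. For the $\gtrsim n^2$ cells of ratio $\lambda$ we have $c\in[y-\lambda x+R]$. This proves Lemma \ref{third}.

\medskip
Apply the lemma repeatedly, each time removing the cells it provides. For any $\rho\gtrsim1$ and any two grids, we obtain a tame set containing the third points of all but $\rho n^2$ of the cells they span. Taking $\rho$ small enough to sum over all pairs of grids, we get the following. For every tame subset $S$ of the net there is a tame subset $S^+\supset S$ such that all but $o(n^2)$ of the cells with two points in $S$ lie in $S^+$.

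Fix $\varepsilon>0$, small in terms of $\delta$. Start with the given tame subsets of $A$ and $B$ and iterate $S\mapsto S^+$. Within $3/\varepsilon$ steps we reach a tame set $S=A'\cup B'\cup C'$ with $|S^+\setminus S|\le\varepsilon n$. At most $2\varepsilon n^2$ cells have exactly two points in $S$. Hence
$$|A'||B'|-2\varepsilon n^2\le|C'|\min(|A'|,|B'|),$$
and similarly for the other pairs. So the three sizes are at least $\delta n/2$, and they differ by at most $4\varepsilon n/\delta$.

Regard the points as linear forms on the dual plane, and let $F,G,H$ be the products of the forms in $A',B',C'$. The curves $F=0$ and $G=0$ meet transversally, and $H$ vanishes at all but $2\varepsilon n^2$ of their common points. Some non-zero form $U$ of degree at most $2\sqrt\varepsilon\,n$ vanishes at the exceptional points. By Noether's theorem,
\begin{equation}\label{noether}
UH=VF+WG,
\end{equation}
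where $U,V,W$ have degree at most $\kappa n$ with $\kappa=2\sqrt\varepsilon+4\varepsilon/\delta$.

Let $O=[d_1]$. Being tame, $S$ is covered by $m\lesssim n/N_1$ lines through $O$, so $m=o(n)$. In particular $O$ is not a point of the net. Cancel in (\ref{noether}) the largest power of the linear form $O$ dividing all of $U,V,W$, and restrict to the line $O=0$. There $FGH$ is non-zero and has at most $m$ distinct roots. A common root of two of $F,G,H$ is simple for both, by the definition of a net. So two non-zero terms of (\ref{noether}) have a greatest common divisor of degree at most $2\kappa n+m$, while their degree is at least $\delta n/2$.

Not all three terms vanish on the line, and it follows that none does. Dividing by the common factor and applying (K6), we obtain
$$\delta n/2-2\kappa n-m\le3\kappa n+m .$$
This is false for small $\varepsilon$, and Theorem \ref{grid} is proved.

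\begin{corollary}\label{nosum}
Representatives of the points of a net cannot be chosen so that $\ba+\bb+\bc=0$ on a dense set of cells.
\end{corollary}

Otherwise the Balog--Szemer\'edi--Gowers theorem gives sets $X,Y$ of $\gg n$ vectors $\ba$ and $\bb$ with $|X+Y|=O(n)$. By Freiman's theorem $X-X$ lies in a progression $P$ of bounded rank and volume $O(n)$. By Ruzsa's lemma, a translate of $P$ contains $\gg n$ elements of $Y$. This contradicts Theorem \ref{grid}.

\section{Many points are on a curve}\label{curves}

The two theorems of \cite{BKM} assume that whole components lie on a line or a conic. We need a version for parts of components.

\begin{proposition}\label{curve}
If there is a heavy line, or if two components have heavy curves, then the net is standard.
\end{proposition}

For a conic and a point $c$ outside it, let $\iota_c$ be the involution of the conic with centre $c$. For $c\ne c'$, the fixed points of $\iota_{c'}\iota_c$ are the points of the conic on the line $cc'$. So this product determines the line $cc'$.

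\begin{lemma}\label{two}
Let $\Gamma_1$ and $\Gamma_2$ be heavy for $A$ and for $B$ respectively, neither being a line. Then $\Gamma_1=\Gamma_2$, and this curve is a conic or a cubic. If it is a conic, there is a heavy line. If it is a cubic, it contains $c$ for all but $o(n^2)$ of the cells with $a,b$ on it.
\end{lemma}

Let $E$ be any dense set of cells with $a\in\Gamma_1$ and $b\in\Gamma_2$. By the Cauchy--Schwarz inequality, there are $\gg n^2$ pairs $c\ne c'$ for which $\gg n$ points $b$ lie in cells $(a,b,c),(a',b,c')\in E$. Call these pairs \emph{linked}.

Suppose that $\Gamma_1=\Gamma_2$ is a conic. For a linked pair, the projectivity $\iota_{c'}\iota_c$ maps $\gg n$ points of $A$ into $A$. By (K2), $\gg n$ linked pairs give the same projectivity. Their points $c$ are distinct and collinear, so there is a heavy line.

In the other cases we show that the points $c$ used by $E$ are not spread. Assume they are. Let $Z_c\subset\Gamma_1\times\Gamma_2$ be the closure of the set of pairs of distinct points collinear with $c$. For $(c,c')$ outside a hypersurface of bounded degree, both points are off the curves, and the following statements hold, also with $c$ and $c'$ interchanged.
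\begin{itemize}
\item[(i)] $Z_c$ is irreducible.
\item[(ii)] There are two lines through $c$ with this property: the line touches $\Gamma_2$ at a smooth point $y_0$, it meets $\Gamma_1$ transversally at a point $x_0\neq y_0$, and $c'y_0$ is everywhere transversal to $\Gamma_1\cup\Gamma_2$.
\end{itemize}
Here (i) is Bertini's theorem for the dominant map sending a pair of points to the line joining them. Statement (ii) holds because a general tangent of $\Gamma_2$ has simple contact and is transversal to both curves elsewhere. As the points $c$ are spread, $\gg n^2$ linked pairs satisfy (i) and (ii).

For such a pair, the fibre product of $Z_c$ and $Z_{c'}$ over $\Gamma_2$ has a component containing $\gg n$ triples $(a,b,a')$. Its image $\gamma\subset\Gamma_1\times\Gamma_1$ is an irreducible curve of bounded degree with $\gg n$ points in $A\times A$. By (i) the component maps onto $Z_c$, so it has a point $(x_0,y_0,x_0')$ with $x_0,y_0$ as in (ii). There it has a parametrization $(\xi(y),y,\zeta(y))$ with $\xi'(y_0)=0$ and $\zeta'(y_0)\ne0$. Thus $x_0$ is a branch point of the first projection of the normalization of $\gamma$.

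Consequently $c$ is the intersection of two tangents of $\Gamma_2$ drawn from such branch points. So $\gamma$ leaves boundedly many possibilities for $c$, and likewise for $c'$. We obtain $\gg n^2$ distinct curves $\gamma$. After a generic projection of $\Gamma_1$ to a line, this contradicts (K2).

By $(*)$, every such $E$ therefore has a dense subset with $c$ on a heavy curve $\Gamma_3$. By (K4), $\Gamma_1=\Gamma_2=\Gamma_3$ is a cubic. In particular, the cells with $a,b\in\Gamma_1$ and $c\notin\Gamma_1$ are not dense. This proves Lemma \ref{two}.

\subsection*{A heavy line}

Suppose that $k\gg n$ points of $C$ lie on the line at infinity. We begin with the power sum argument of \cite[Section 5]{BKM}. The affine sets $A$ and $B$ have the same projection in each of these $k$ directions. So $\sum_A(mX-Y)^i=\sum_B(mX-Y)^i$ for $k$ values of $m$, and identically in $m$ when $i<k$. Hence $\sum_Af=\sum_Bf$ whenever $\deg f<k$. Therefore no curve of degree less than $k$ contains all points of $Z=A\cup B$ but one.

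Let $j=\lfloor k/3\rfloor$. Let $\Phi$, of degree $e$, be the greatest common divisor of the forms of degree $j$ vanishing on $Z$. Since
$$2n\ge\binom{j+2}2-\binom{j-e+2}2\ge ej/2,$$
the degree $e$ is bounded. The points of $Z$ with $\Phi\neq0$ lie in a complete intersection of two curves of degree $j-e$. So they impose independent conditions on curves of degree $2(j-e)-2$. If there were any such point, multiplication by $\Phi$ would give a curve of degree less than $k$ missing just that point of $Z$. Thus $\Phi$ vanishes on $Z$.

Discard superfluous components of $\Phi$. Suppose that a remaining component has $t$ points of $Z$. One of them is on no other component, and the other components together with $t-1$ lines miss just that point. So $t>k-e$. We have shown that $A\cup B$ is covered by boundedly many heavy curves.

Suppose that none of these is a line. By Lemma \ref{two} there is only one of them, and it is not a cubic because $C$ has a heavy line. So it is a conic, and the net is algebraic by \cite[Theorem 6.1]{BKM}.

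We may now assume that there are heavy lines $\ell_A$ for $A$ and $\ell_C$ for $C$. Then the whole net is covered by boundedly many heavy curves. Suppose one of them, $\Delta$, is not a line. Pair a component for which $\Delta$ is heavy with one of $\ell_A,\ell_C$ belonging to another component. By (K4), $\Delta$ is a conic, and all but $o(n^2)$ of the resulting cells have their third point on $\Delta$. In particular $\Delta$ is heavy for $B$, and this applies to $B$ with both lines. So for $\gg n^2$ pairs of net points $a\in\ell_A$, $c\in\ell_C$, the product $\iota_a\iota_c$ maps $\gg n$ points of $A$ into $C$. These products are distinct, contrary to (K2).

Hence the net lies on boundedly many heavy lines, which we colour by their components. Three concurrent lines do not carry a dense set of cells. Indeed, their points can be written as $(1,0,x)$, $(0,1,y)$, $(-1,-1,z)$, and collinearity then means that the vectors have sum zero, contrary to Corollary \ref{nosum}. So any two lines of different colours are sides of a triangle with all three colours. Call a point on two lines of different colours a \emph{vertex}.

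We claim that each line $\ell$, say of colour $A$, has exactly two vertices. Otherwise take three lines of other colours meeting $\ell$ in distinct points. For each of them and each $a\in A\cap \ell$, some triple of lines containing it and $\ell$ carries $\gg n$ cells through $a$. For $\gg n$ points $a$ these three triples are the same, so they are triangles. Two of them, $(\ell,m,h)$ and $(\ell,m',h')$, listed in the order of the colours $A,B,C$, have different pairs of vertices on $\ell$.

Let $\pi_b:\ell\to h$ and $\pi'_{b'}:\ell\to h'$ be the perspectivities with centres $b\in B\cap m$ and $b'\in B\cap m'$. For $\gg n^2$ pairs $(b,b')$, the map $\pi'_{b'}\pi_b^{-1}$ takes $\gg n$ points of $C$ into $C$. These maps are distinct. Indeed, for $b\neq b_1$ the fixed points of $\pi_b^{-1}\pi_{b_1}$ are exactly $\ell\cap m$ and $\ell\cap h$, and similarly for the second triangle. This contradicts (K2) and proves the claim.

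The lines are thus the edges of a graph in which edges of different colours are always adjacent and lie in a three-coloured triangle. Let $xyz$ be such a triangle, with $yz,zx,xy$ of colours $A,B,C$. If there is no other edge, the net is algebraic. Any other edge, say of colour $A$, is of the form $xw$. It forces the edges $yw$ and $zw$, of colours $B$ and $C$. A further edge of colour $A$ would have to contain both $x$ and $w$, so there is none, and the same holds for the other colours. The net is then of tetrahedron type.

\subsection*{A heavy cubic}

Suppose now that there is no heavy line. By Lemma \ref{two}, an irreducible cubic $\Gamma$ is heavy for all three components, and only $o(n^2)$ cells have exactly two points on it. Moreover, the points of the net outside $\Gamma$ are spread. Let $G$ be the group of non-singular points of $\Gamma$, with a flex as origin. The sets $A_0,B_0,C_0$ of net points in $G$ all have size $s+o(n)$ for some $s\gg n$, and $a+b+c=0$ has $s^2+o(n^2)$ solutions in them.

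After removing $o(n)$ points from $B_0$, we get a set $B_1$ such that $-(A_0+b)$ and $C_0$ differ in $o(n)$ points, uniformly for $b\in B_1$. Every $h\in B_1-B_1$ satisfies $|A_0\cap(A_0+h)|\ge s-o(n)$. Summing over $h$ gives $|B_1-B_1|\le s+o(n)$. So $H=B_1-B_1$ is a finite subgroup, and $\Gamma$ is not cuspidal. It follows that $A_0,B_0,C_0$ differ in $o(n)$ points from cosets $A^*,B^*,C^*$ of $H$ whose sum is $H$.

Assume that $n-s\gg n$. Then the cells with $a\in A^*$ and $b,c\notin\Gamma$ are dense. By convexity, there are $\gg n^3$ triples $c_1,c_2,c_3$ for which $\gg n$ points $b$ lie in three such cells $(a_i,b,c_i)$. Since $C\setminus\Gamma$ is spread, we can choose the triple so that each $c_i$ is on a tangent at a point of $G$ which contains no other $c_j$.

Consider the surface of those $(x_1,x_2,x_3)\in G^3$ for which the three lines $x_ic_i$ are concurrent. Let $W$ be a component containing $\gg n$ of the triples $(a_1,a_2,a_3)$, and let $\beta$ be the rational map from $W$ to the plane giving the common point. The points $b$ are spread. So $\beta$ is dominant, and these triples are not on a curve of bounded degree. They belong to one coset of $H^3$, so $W$ is a coset by (K5).

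After renumbering, $x_2,x_3$ are therefore local coordinates at every point of $W$, and $x_1$ maps $W$ onto $G$. Let $t$ be the chosen tangent through $c_1$, and let $D\subset W$ be a curve on which $x_1$ is its point of contact. Along $D$ the point $\beta$ moves on $t$, and both $x_2$ and $x_3$ vary. At a general point of $D$, the lines $x_2c_2$ and $x_3c_3$ are distinct and transversal to $\Gamma$, so $\beta$ is a local isomorphism. The slope of the line $c_1\beta$ thus has non-zero differential there. But this line is $c_1x_1$, whose slope is stationary because $t$ is a tangent. This contradiction shows that $s=n-o(n)$.

Finally, suppose that $c^*\in C^*$ is not in $C$. There are $n-o(n)$ lines through $c^*$ joining points of $A\cap A^*$ to points of $B\cap B^*$. Their points of $C$ are distinct and outside $\Gamma$, which is impossible. Hence $C^*\subset C$, and likewise $A^*\subset A$ and $B^*\subset B$. This is a subnet of order greater than $n/2$, so it is the whole net. The proof of Proposition \ref{curve} is complete.

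\section{Two components consist of differences}\label{differences}

We say that $C$ is \emph{subtractive} on a set $E$ of cells if there are representatives $v(a)$ and $w(b)$ of the points of $A$ and $B$ such that
$$c=[v(a)-w(b)]\qquad\text{for all }(a,b,c)\in E .$$
The definition for $A$ and $B$ is the same.

\begin{proposition}\label{subtr}
If two components are subtractive on the same dense set of cells, then the net is standard.
\end{proposition}

Let $c=[v(a)-w(b)]$ and $a=[v'(b)-w'(c)]$, and define $\chi(b)\ne0$ by $w(b)=\chi(b)v'(b)$. On each cell, both $v(a)$ and $w(b)-\chi(b)w'(c)$ represent $a$, and both are congruent to $w(b)$ modulo $w'(c)$. Hence
\begin{equation}\label{affine}
v(a)=w(b)-\chi(b)w'(c).
\end{equation}
Choose coordinates so that each of them is injective on each of the three sets of vectors $v(a)$, $w(b)$, $w'(c)$. We may assume that every used point $b$ is on $\gg n$ of the cells.

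By (\ref{affine}), the lines $Y=w_1(b)-\chi(b)X$ are rich in the square formed by the first coordinates of the vectors $w'(c)$ and $v(a)$. By (K3), $\gg n$ of the points $(\chi(b),w_1(b))$ are collinear. If $\chi$ were constant on them, (\ref{affine}) would contradict Corollary \ref{nosum}. So $w_1(b)=p_1+\chi(b)q_1$ for $\gg n$ points $b$. Restrict to these points, and repeat the argument with the second and the third coordinate. We get fixed vectors $p,q$ with $w(b)=p+\chi(b)q$ for $\gg n$ points $b$. So there is a heavy line, and Proposition \ref{curve} applies.

\section{Many subnets have order $2$}

We prove Theorem \ref{inter}. A subnet of order $2$ through a cell $(a,b,c)$ has three further cells
$$(a',b',c),\qquad(a,b',c'),\qquad(a',b,c'),$$
and it is determined by any one of $a',b',c'$. Hence the set $E$ of cells lying in at least $\delta n$ such subnets is dense.

Let $E'$ be a dense subset of $E$. For a dense subset of $E'$ the point $c'=[o]$ can be taken to be the same. Represent each $a$ by the vector $v(a)$ for which $[v(a)+o]$ is the point of $B$ on $ac'$. Represent each $b$ by the vector $w(b)$ for which $[w(b)+o]$ is the point of $A$ on $bc'$. Then $[v(a)-w(b)]$ lies on both $ab$ and $a'b'$, so it equals $c$. Thus $C$ is subtractive on a dense subset of $E'$.

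By symmetry, $A$ is subtractive on a dense subset of that set. By Proposition \ref{subtr} the net is standard. The table of a group of order $n$ with $i$ involutions has $in^2/4$ subsquares of order $2$, and $i\le3$ for the group of an algebraic net. So the net is of tetrahedron type.

\section{Many triples are associative}

We prove Theorem \ref{main}. Suppose that the nets are not standard. By Proposition \ref{curve} there is no heavy line, and at least two components are spread.

For $x,y,t\in Q$, let $a(x,t)$, $b(y,t)$, $c(x,y)$ be the points of $A,B,C$ labeled
$$xt,\qquad t\backslash y,\qquad xy,$$
where $t\backslash y$ is the solution $w$ of $tw=y$. Each of these functions is bijective in each variable. The three points form a cell exactly when $(xt)w=x(tw)$, which happens for at least $\delta n^3$ triples $(x,y,t)$. A cell arises from at most $n$ triples, so the set $E_0$ of cells arising from at least $\delta n/2$ triples is dense. From now on only these properties are used, and they are symmetric in the three components.

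\begin{lemma}\label{key}
Let $E\subset E_0$ be dense, and suppose that the points of $A$ and of $C$ used by $E$ are spread. Then $B$ is subtractive on a dense subset of $E$.
\end{lemma}

Let $\Omega$ be the set of triples $(x,y,t)$ giving a cell of $E$, so that $|\Omega|\gg n^3$. Fix representatives of the points of the net, and define $g(x,y,t)\ne0$ on $\Omega$ by
$$\bc\times\bb=g\cdot(\ba\times\bb).$$
We shall show that
\begin{equation}\label{rect}
g(x,y,t)\,g(x,y',t')=g(x,y,t')\,g(x,y',t)
\end{equation}
for $\gg n^5$ choices of $x,y,y',t,t'$ with all four triples in $\Omega$. This equation does not depend on the representatives.

It implies the lemma. Indeed, fix $x,y',t'$ so that (\ref{rect}) holds for $\gg n^2$ pairs $(y,t)$. With $x$ fixed, $t$ corresponds to $a$ and $y$ to $c$. So $g=f(a)/f'(c)$ on a dense subset of $E$, for suitable functions $f,f'$. On this subset $b=[f(a)\ba-f'(c)\bc]$.

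\medskip\noindent\emph{Step 1. A variety of bounded degree.}
Let $k$ be an absolute constant, to be chosen in Step 2. By H\"older's inequality there are $\gg n^{2k}$ choices of distinct $t_1,\dots,t_k$ and distinct $y_1,\dots,y_k$ for which
$$X=\{x:(x,y_j,t_i)\in\Omega\text{ for all }i,j\}$$
has $\gg n$ elements. Fix such a choice, and let $b_{ij}$ be the representative of $b(y_j,t_i)$. The points in any row or column of this array are distinct. For $x\in X$, the points $a_i=a(x,t_i)$ and $c_j=c(x,y_j)$ are collinear with $[b_{ij}]$.

All these points can be constructed from $a_1$ and $a_2$. Take an affine plane containing the net. For two variable points $u_1,u_2$ of it, written as vectors with last coordinate $1$, put
$$\hat c_j=(u_1\times b_{1j})\times(u_2\times b_{2j}),\qquad
\hat a_i=(\hat c_1\times b_{i1})\times(\hat c_2\times b_{i2}).$$
At $(u_1,u_2)=(a_1,a_2)$ these vectors are non-zero and represent $c_j$ and $a_i$. The equations $\det(\hat a_i,b_{ij},\hat c_j)=0$ have degree at most $6$. So the degrees of the components of the variety they define in $\CC^4$ add up to at most $6^4$, whatever $k$ is.

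Let $V$ be a component containing $(a_1,a_2)$ for $\gg n$ elements $x\in X$. Each $\hat a_i$ and each $\hat c_j$ defines a dominant rational map from $V$ to the plane. Otherwise its image would lie on a curve of bounded degree containing $\gg n$ used points.

\medskip\noindent\emph{Step 2. Few divisors are contracted.}
Let $\widetilde V$ be the normalization of the projective closure of $V$, and consider one of these $2k$ maps. It is a submersion outside the union of four proper closed subsets: the part at infinity, the singular locus of $V$, the zeros of the defining vector, and the critical locus. This union lies in a hypersurface section whose degree is bounded by an absolute constant. A prime divisor of $\widetilde V$ which is mapped to a point must lie over that section. So there is an absolute constant $M$ such that each map sends prime divisors to at most $M$ points.

Call $(i,j)$ \emph{good} if neither $\hat a_i$ nor $\hat c_j$ sends a prime divisor to $[b_{ij}]$. At most $2Mk$ pairs are not good. Take $k=4M+4$. Then there are two rows $i\ne i'$ and a set $J$ of four columns such that $(i,j)$ and $(i',j)$ are good for all $j\in J$.

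\medskip\noindent\emph{Step 3. Comparison of divisors.}
Define $g_{ij}\in\CC(V)^*$ by
\begin{equation}\label{gij}
\hat c_j\times b_{ij}=g_{ij}\,(\hat a_i\times b_{ij}).
\end{equation}
For a prime divisor $D$ of $\widetilde V$, let $\ord_D$ of a vector be the least order of its coordinates. Then $\ord_D(\hat a_i\times b_{ij})=\ord_D\hat a_i$ unless $\hat a_i$ sends $D$ to $[b_{ij}]$, and similarly for $\hat c_j$. So for a good pair,
$$\ord_Dg_{ij}=\ord_D\hat c_j-\ord_D\hat a_i\qquad\text{for all }D .$$
Hence the divisor of $g_{i'j}/g_{ij}$ is the same for all $j\in J$. As $\widetilde V$ is normal and projective,
$$g_{i'j}=\mu_jh\,g_{ij}\qquad(j\in J)$$
with one function $h\in\CC(V)^*$ and constants $\mu_j$.

Let $\ell_j$ be a non-zero linear form on $\CC^3$ vanishing at $b_{ij}$ and $b_{i'j}$. By (\ref{gij}), $g_{ij}\ell_j(\hat a_i)=\ell_j(\hat c_j)=g_{i'j}\ell_j(\hat a_{i'})$. Therefore
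$$\ell_j(\hat a_i)=\mu_j\,\ell_j(h\hat a_{i'}).$$
The linear map $\ell\mapsto\ell(h\hat a_{i'})$, from the $3$-dimensional space of linear forms to $\CC(V)$, is injective by dominance. Applying a left inverse, we see that the $\mu_j$ are eigenvalues of one $3\times3$ matrix. So $\mu_j=\mu_{j'}$ for two distinct $j,j'\in J$, and
$$g_{ij}\,g_{i'j'}=g_{ij'}\,g_{i'j}.$$

These functions are regular and non-zero at the points of $V$ coming from $X$. So (\ref{rect}) holds for $y_j,y_{j'},t_i,t_{i'}$ and $\gg n$ values of $x$. There were $\gg n^{2k}$ choices in Step 1, and there are boundedly many possibilities for $i,i',j,j'$. This gives $\gg n^5$ solutions of (\ref{rect}) and proves Lemma \ref{key}.

\medskip
We can now finish the proof of Theorem \ref{main}. By symmetry let $A$ and $C$ be spread. By Lemma \ref{key}, $b=[v(a)-w(c)]$ on a dense set $E\subset E_0$. By $(*)$ we may assume that the points of $B$ used by $E$ are spread or lie on a heavy curve $\Gamma$.

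In the second case let $\Lambda\subset\CC^3$ be the cone over $\Gamma$. Choose $c\ne c'$ such that $\gg n$ points $a$ lie in cells of $E$ with both. Their vectors $v(a)$ belong to
$$(w(c)+\Lambda)\cap(w(c')+\Lambda).$$
Since $\Gamma$ is not a line, $\Lambda$ is invariant under no non-zero translation. So this intersection has bounded degree and dimension at most one. Then $A$ is not spread, a contradiction.

Hence the used points of $B$ are spread. Lemma \ref{key}, with the components permuted, shows that $C$ is subtractive on a dense subset of $E$. So is $B$, and the net is standard by Proposition \ref{subtr}. This proves Theorem \ref{main}.

\medskip
It remains to derive Corollary \ref{group}. By the Cauchy--Schwarz inequality, the given cells contain at least $\delta^4n^4$ ordered $2\times2$ subarrays, degenerate ones included. In each of them, three of the symbols determine the fourth by the group law. So at least $\delta^8n^5$ ordered pairs of subarrays carry the same symbols.

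Let one subarray of such a pair have rows $a_0,a$ and columns $b,b''$, and let the other have rows $a',a''$ and columns $b_0,b'$. Write $a\circ b$ for the symbol in row $a$ and column $b$. The rule $(a\circ b_0)(a_0\circ b)=a\circ b$, for all $a$ and $b$, defines a loop on $C$ which the net realizes. In this loop the triple
$$u=a\circ b_0,\qquad v=a_0\circ b,\qquad w=a_0\circ b'$$
satisfies $(uv)w=a''\circ b'=a\circ b''=u(vw)$. Together with $a_0$ and $b_0$, the triple determines the pair of subarrays. So for some $a_0,b_0$ the loop has at least $\delta^8n^3$ associative triples, and Theorem \ref{main} applies.

\end{document}
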